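# Deciding Conjunctive Query Entailment for $\mathcal{SOIQ}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that entailment of unions of conjunctive queries is decidable for $\mathcal{SOIQ}$, the description logic with transitive roles, nominals, inverse roles, and qualified number restrictions. In the presence of the last three features, decidability was known only for queries that avoid transitive roles. The result extends to $\mathcal{SHOIQ}$, provided that no transitive role at or below a role of the query has a proper subrole. The proof is an exponential reduction to the case without transitivity. It rests on a representation of countermodels in which the height of every transitive relation is bounded independently of the query.

## 1 Introduction

This paper is about querying knowledge bases (KBs) in description logics (DLs) that combine nominals ($\mathcal O$), inverse roles ($\mathcal I$), and qualified number restrictions ($\mathcal Q$), as the logic behind OWL 2 DL does. We study *query entailment*, which asks whether a Boolean union of conjunctive queries (UCQ) holds in all models of a KB, finite or infinite. The known decidability results fall into two groups, which differ in their treatment of transitive roles ($\mathcal S$).

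- If one of the three features is absent, the query may use transitive roles freely, even in the presence of role hierarchies ($\mathcal H$). This covers $\mathcal{SHIQ}$ (Glimm, Horrocks, Lutz, and Sattler 2008), $\mathcal{SHOQ}$ (Glimm, Horrocks, and Sattler 2008), and $\mathcal{SHOI}$ (Calvanese, Eiter, and Ortiz 2009).
- If all three are present, entailment is decidable for $\mathcal{ALCHOIQ}b$, which has no transitive roles (Rudolph and Glimm 2010). This carries over to $\mathcal{SHOIQ}$ for queries whose roles are *simple*, that is, have no transitive subroles.

Rudolph and Glimm leave open the case of non-simple roles in queries, and point out that their argument depends on query matches being local. To our knowledge, no later decidability result admits a transitive role in the query together with all three features, even when there are no role hierarchies and counting is limited to functionality. Nearby problems have turned out to be undecidable. This happens when regular expressions over roles are added (Ortiz, Rudolph, and Šimkus 2010), and for $\mathcal{SHOIF}$ over finite models (Rudolph 2016). Positive results on finite and partially finite entailment with transitive roles concern weaker logics (Gogacz, Ibáñez-García, and Murlak 2018; Gogacz et al. 2026).

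We settle the problem for $\mathcal{SOIQ}$: **entailment of arbitrary UCQs is decidable**. The proof also handles $\mathcal{SHOIQ}$ whenever no transitive subrole of a query role has a proper subrole. This condition is vacuous for simple roles, so our theorem strictly extends the result of Rudolph and Glimm for $\mathcal{SHOIQ}$.

The starting point is an idea from the recent study of $\mathcal S$ by Ibáñez-García, Jung, Michielini, and Murlak (2025, Theorem 2). For acyclic queries over one transitive role, they shrink a countermodel to a size that depends only on the number of concept names. They label each element with the concepts it sees and the subqueries it must avoid. These labels change monotonically along the role, so one can descend until they stabilize. The stable part is then closed into a cycle, which an acyclic query cannot tell from an infinite path.

In $\mathcal{SOIQ}$, number restrictions can tie infinitely many elements to the nominals, and such elements cannot be copied. A label must record how an element is connected to each of them, so labels are infinite and need not stabilize anywhere in the model. We therefore use as labels sets of first-order formulas with parameters from the *entire* countermodel, and find the stable elements in a saturated extension. This step is a version of the maximal-point argument of Fine (1974) for transitive modal logics. Limit elements are also central to the proof of Rudolph and Glimm, whose theorem we use as a black box.

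The reduction has three steps.

**Step 1.** Remove transitive roles from the role hierarchy.

**Step 2.** Show that the query is not entailed iff the KB has a model of bounded height in which a certain rewriting of the query has no match.

**Step 3.** Express transitive relations of bounded height using non-transitive roles.

After the preliminaries in Section 2, we prove the two directions of Step 2 in Sections 3 and 4. Section 5 supplies the other steps and derives the main theorem. Section 6 discusses what is not covered. One routine proof is given in the appendix.

## 2 Preliminaries

**Roles and Knowledge Bases.** There are countably many concept, role, and individual names. A *role* is a role name $r$ or its inverse $r^-$, and $(r^-)^-=r$. An *RBox* is a finite set of role inclusions $R\sqsubseteq S$ and declarations $\mathsf{trans}(t)$. If $t$ is so declared, we call $t$ and $t^-$ *transitive*. The *subrole* relation $\sqsubseteq^*$ is the least preorder such that $R\sqsubseteq^*S$ and $R^-\sqsubseteq^*S^-$ for every inclusion $R\sqsubseteq S$. A role is *simple* if it has no transitive subrole.

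Concepts of $\mathcal{SHOIQ}$ are built from concept names and nominals $\{a\}$ using Boolean connectives, $\exists R.C$, $\forall R.C$, and, for simple $R$, also ${\ge}n\,R.C$ and ${\le}n\,R.C$. A *TBox* is a finite set of concept inclusions (CIs), and a *KB* consists of an RBox and a TBox. We need no ABox, since assertions can be written as CIs with nominals. Forbidding role inclusions gives $\mathcal{SOIQ}$, forbidding transitivity gives $\mathcal{ALCHOIQ}$, and forbidding both gives $\mathcal{ALCOIQ}$.

We assume that the CIs of the input KB have the following forms, where $A,B,A_i,B_j$ are concept names and $m,n\ge0$:

$$A_1\sqcap\dots\sqcap A_m\sqsubseteq B_1\sqcup\dots\sqcup B_n,\qquad A\equiv\{a\},$$

$$A\sqsubseteq\exists R.B,\qquad A\sqsubseteq\forall R.B,\qquad A\sqsubseteq{\ge}n\,R.B,\qquad A\sqsubseteq{\le}n\,R.B.$$

Naming subconcepts achieves this in polynomial time without affecting query entailment. A KB is *separated* if no transitive role occurs in a role inclusion. Every $\mathcal{SOIQ}$ KB is separated.

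**Interpretations.** The semantics is the usual first-order one. We call $e$ an *$R$-successor* of $d$ in $\mathcal I$ if $(d,e)\in R^{\mathcal I}$. The interpretation $\mathcal I^+$ results from $\mathcal I$ by closing $t^{\mathcal I}$ under transitivity for each transitive $t$.

The *height* of a transitive relation $\rho$ is the supremum of the numbers $h$ for which there are $d_0,\dots,d_h$ with $(d_{i-1},d_i)\in\rho$ and $(d_i,d_{i-1})\notin\rho$ for all $1\le i\le h$. In particular, a clique has height $0$. A model has height at most $h$ if the interpretation of every transitive role name does.

**Conjunctive Queries.** A *conjunctive query* (CQ) $q$ is a finite set of atoms $A(x)$ and $r(x,y)$ over variables, and $|q|$ is the number of its atoms. We write $r^-(x,y)$ for $r(y,x)$. A *match* of $q$ in $\mathcal I$ is a map from variables to elements that makes all atoms true. A *UCQ* $Q$ is a finite set of CQs, and $\mathcal I\models Q$ means that one of them has a match. We also read a CQ as an interpretation whose elements are its variables. Constants and answer variables can be simulated by nominals, so we omit them.

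**Query Entailment.** We write $\mathcal K\models Q$ if $\mathcal I\models Q$ for every model $\mathcal I$ of $\mathcal K$. A model without a match is a *countermodel*. The sizes of $\mathcal K$ and $Q$ are denoted by $\|\mathcal K\|$ and $\|Q\|$. We rely on the following result.

**Theorem 1** (Rudolph and Glimm 2010). *Given an $\mathcal{ALCHOIQ}$ KB $\mathcal K$ and a UCQ $Q$, it is decidable whether $\mathcal K\models Q$.*

## 3 Forest Queries, Bounded Height

Throughout this section and the next, $\mathcal K$ is a separated KB. Ordinary countermodels cannot be assumed to have bounded height. For example, take a transitive $t$ and

$$\{a\}\sqsubseteq A,\qquad A\sqsubseteq\exists t.A,\qquad A\sqsubseteq\exists r.B,\qquad q=\{t(x,y),\,r(x,z),\,r(y,z)\}.$$

An infinite $t$-chain whose elements have private $r$-successors is a countermodel. Any model of finite height has an element of $A$ with a $t$-loop, and thus a match. We would like to read this loop as shorthand for a chain of copies. That is legitimate only if the $r$-successor can be copied too: after adding $B\sqsubseteq\{b\}$, the query is entailed. So we mark the elements that must not be copied, using a reserved concept name $\mathsf{Base}$ that occurs in neither the input KB nor the input query.

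**Definition 2.** A *based model* of $\mathcal K$ is a model of $\mathcal K$ that also satisfies the following *base axioms*:

- $\{a\}\sqsubseteq\mathsf{Base}$, for every individual name $a$ in $\mathcal K$;
- $\mathsf{Base}\sqcap A\sqsubseteq\forall R.(\neg B\sqcup\mathsf{Base})$, for every CI $A\sqsubseteq{\le}n\,R.B$ in $\mathcal K$.

The extension of $\mathsf{Base}$ is the *base* of the model.

The base may be infinite. The queries that we consider next may be arbitrary on the base, but must be acyclic outside it.

**Definition 3.** A variable $x$ of a CQ $p$ is *anchored* if $\mathsf{Base}(x)\in p$, and *loose* otherwise. We call $p$ a *forest query* if:

1. it has no atom $r(x,x)$ with $x$ loose;
2. the simple undirected graph that joins two loose variables whenever they share an atom is a forest;
3. two loose variables that share an atom over a transitive role share no other atom.

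We write $\bar p$ for $p$ without its $\mathsf{Base}$-atoms.

**Theorem 4.** *Let $\mathcal K$ be a separated KB with $k$ concept names, and let $\mathcal J$ be a countable model of $\mathcal K$. There is an interpretation $\mathcal N$ such that:*

- *$\mathcal N$ is a based model of $\mathcal K$;*
- *$\mathcal N$ has height at most $2k$;*
- *if a forest query $p$ has a match in $\mathcal N$, then $\bar p$ has a match in $\mathcal J$.*

A single $\mathcal N$ thus works for all queries. We prove the theorem in the remainder of this section.

**Types.** As a first-order structure, $\mathcal J$ has an $\aleph_1$-saturated elementary extension $\mathcal M$ (see Hodges 1993, Chapter 10). Saturation means that a set of formulas in one free variable, with countably many parameters from $\mathcal M$, is satisfied by an element of $\mathcal M$ whenever each of its finite subsets is. By elementarity, $\mathcal M$ is a model of $\mathcal K$, and the same CQs have matches in $\mathcal M$ and in $\mathcal J$. Until $\mathcal N$ is defined, successors and membership in concepts refer to $\mathcal M$.

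The *type* of a tuple is the set of first-order formulas with parameters from $\Delta^{\mathcal J}$ that it satisfies in $\mathcal M$. There are only countably many such formulas. We write $\mathrm{tp}(d)$ for the type of $d$, and $\equiv$ for equality of types. Two facts will be used.

- **(T1)** If $d\in\Delta^{\mathcal J}$ and $d'\equiv d$, then $d'=d$. Indeed, $\mathrm{tp}(d)$ contains the formula $x=d$.
- **(T2)** If $d\equiv d'$, then for every $e$ there is $e'$ with $(d,e)\equiv(d',e')$. Indeed, for each $\varphi(x,y)$ in the type of $(d,e)$, the element $d'$ satisfies $\exists y\,\varphi(x,y)$. Types are closed under conjunction, so saturation yields $e'$.

For a transitive role $R$, put $d\prec_R e$ if $(d',e')\in R^{\mathcal M}$ for some $d'\equiv d$ and $e'\equiv e$. This relation contains $R^{\mathcal M}$, depends only on the types of its arguments, and has $\prec_{R^-}$ as its converse. By (T2),

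$$d\prec_R e\quad\text{iff}\quad d\text{ has an }R\text{-successor }e'\equiv e.\tag{1}$$

Applying (1) twice shows that $\prec_R$ is transitive. Combining (T1) with (1), for $R$ and for $R^-$, we obtain

$$d\prec_R e\quad\text{iff}\quad (d,e)\in R^{\mathcal M},\qquad\text{provided that }d\in\Delta^{\mathcal J}\text{ or }e\in\Delta^{\mathcal J}.\tag{2}$$

Outside $\Delta^{\mathcal J}$, the relation $\prec_R$ may have cycles even if $R^{\mathcal M}$ has none.

**Final Elements.** Let $R$ be a transitive role and $B$ a concept name of $\mathcal K$. An element $e$ is *$(R,B)$-final* if $e$ is in $B$, and every $f$ in $B$ with $e\prec_R f$ satisfies $f\prec_R e$.

**Lemma 5.** *If $d$ has an $R$-successor in $B$, then it has an $(R,B)$-final $R$-successor.*

*Proof.* Let $\varphi_0,\varphi_1,\dots$ list all formulas in one free variable with parameters from $\Delta^{\mathcal J}$. Let $\mathrm{vis}(e)$ be the set of those that are satisfied by some $R$-successor of $e$ in $B$. By saturation and (1),

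$$\mathrm{tp}(f)\subseteq\mathrm{vis}(e)\quad\text{implies}\quad e\prec_R f.\tag{3}$$

We descend along $R$, hiding one formula at a time whenever possible. Let $e_0$ be an $R$-successor of $d$ in $B$. If $e_i$ has an $R$-successor $f$ in $B$ with $\varphi_i\notin\mathrm{vis}(f)$, let $e_{i+1}$ be such an $f$. Otherwise, let $e_{i+1}=e_i$.

Since $R^{\mathcal M}$ is transitive, every finite subset of

$$\{B(x)\}\cup\{\,x=e_i\lor R(e_i,x)\mid i\ge0\,\}$$

is satisfied by $e_j$ for all large $j$. By saturation, some $e^*$ satisfies the whole set. Then $e^*$ is an $R$-successor of $d$ in $B$, and every $R$-successor of $e^*$ is an $R$-successor of each $e_i$. In particular, $\mathrm{vis}(e^*)\subseteq\mathrm{vis}(e_i)$ for all $i$.

We claim that

$$\mathrm{vis}(e^*)\subseteq\mathrm{vis}(f)\quad\text{for every }R\text{-successor }f\text{ of }e^*\text{ in }B.\tag{4}$$

Suppose that $\varphi_i\notin\mathrm{vis}(f)$. Then $f$ was an available choice for $e_{i+1}$. Hence $\varphi_i\notin\mathrm{vis}(e_{i+1})$, and so $\varphi_i\notin\mathrm{vis}(e^*)$.

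If $e^*$ has no $R$-successor in $B$, then it is $(R,B)$-final by (1), and we are done. Otherwise, let $e$ be such a successor. It is an $R$-successor of $d$, and $\mathrm{tp}(e)\subseteq\mathrm{vis}(e^*)$. To see that $e$ is final, take $f$ in $B$ with $e\prec_R f$. By (1), $e$ has an $R$-successor $f'\equiv f$. This $f'$ is an $R$-successor of $e^*$ in $B$, so (4) gives $\mathrm{tp}(e)\subseteq\mathrm{vis}(f')$. By (3), $f'\prec_R e$, and therefore $f\prec_R e$. ∎

**The Model.** Let $\mathcal N$ be like $\mathcal M$, except that $\mathsf{Base}^{\mathcal N}=\Delta^{\mathcal J}$ and that transitive roles are redefined as follows. For a transitive role name $t$, let $G_t$ consist of the pairs $(d,e)$ with $d\prec_t e$ for which at least one of the following holds:

- **(G1)** $e\prec_t d$;
- **(G2)** $e$ is $(t,B)$-final for some $B$;
- **(G3)** $d$ is $(t^-,B)$-final for some $B$.

We let $t^{\mathcal N}$ be the transitive closure of $G_t$. Note that $R^{\mathcal N}\subseteq{\prec_R}$ for every transitive role $R$. We now verify the three claims of Theorem 4.

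**1. $\mathcal N$ is a based model.** As $\mathcal K$ is separated, the only axioms that mention a transitive role $R$ are its declaration and CIs of the forms $A\sqsubseteq\exists R.B$ and $A\sqsubseteq\forall R.B$. The existential CIs hold by Lemma 5, using (G2) for $R=t$ and (G3) for $R=t^-$. For a universal CI, let $d$ be in $A$ and $(d,e)\in R^{\mathcal N}$. By (1), $d$ has an $R$-successor $e'\equiv e$ in $\mathcal M$. Since $e'$ is in $B$, so is $e$.

All named individuals lie in $\Delta^{\mathcal J}$. Next, consider a CI $A\sqsubseteq{\le}n\,R.B$ and $d\in A^{\mathcal J}$. In $\mathcal J$, the element $d$ has exactly $m$ $R$-successors in $B$, for some $m\le n$. By elementarity, it has exactly $m$ in $\mathcal M$, so all of them belong to $\Delta^{\mathcal J}$. As $R$ is not transitive, $R^{\mathcal N}=R^{\mathcal M}$, and the base axioms follow.

**2. $\mathcal N$ has height at most $2k$.** Fix $t$. Write $\prec$ for $\prec_t$, and $\preceq$ for its reflexive closure. Call an edge $(d,e)\in G_t$ *strict* if $e\not\prec d$. By (G1), the reverse of a non-strict edge is again in $G_t$. So if $(d,e)\in t^{\mathcal N}$ and $(e,d)\notin t^{\mathcal N}$, then every $G_t$-path from $d$ to $e$ has a strict edge. It therefore suffices to show that a $G_t$-path has at most $2k$ strict edges.

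Label each strict edge with a pair $(t,B)$ witnessing (G2) or a pair $(t^-,B)$ witnessing (G3). There are $2k$ labels. Suppose that strict edges $(d,e)$ and $(d',e')$ with the same label occur on a path in this order, so that $d\prec e\preceq d'\prec e'$.

- If the label is $(t,B)$, then $e$ is $(t,B)$-final and $e'$ is in $B$. Thus $e'\prec e\preceq d'$, and $(d',e')$ is not strict.
- If the label is $(t^-,B)$, then $d'$ is $(t^-,B)$-final and $d$ is in $B$. Thus $e\preceq d'\prec d$, and $(d,e)$ is not strict.

Both cases are contradictory, so each label occurs at most once.

**3. Matches of forest queries lift to $\mathcal J$.** Let $\delta$ be a match of a forest query $p$ in $\mathcal N$. We construct a match $\delta'$ of $\bar p$ in $\mathcal M$ such that $\delta'(x)\equiv\delta(x)$ for all $x$.

Choose a root in each tree of loose variables. On roots and on anchored variables, let $\delta'$ agree with $\delta$. Now suppose that $\delta'(x)$ is defined and that $y$ is a child of $x$.

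- If $x$ and $y$ share only atoms over non-transitive roles, then $\delta$ satisfies these atoms in $\mathcal M$. Using (T2), pick $\delta'(y)$ with $(\delta'(x),\delta'(y))\equiv(\delta(x),\delta(y))$.
- Otherwise, they share exactly one atom $R(x,y)$, with $R$ transitive. We have $\delta(x)\prec_R\delta(y)$, and hence $\delta'(x)\prec_R\delta(y)$. Using (1), pick an $R$-successor $\delta'(y)\equiv\delta(y)$ of $\delta'(x)$ in $\mathcal M$.

This takes care of the binary atoms between loose variables. Every other atom of $\bar p$ is unary or contains an anchored variable. Such an atom is true in $\mathcal M$ under $\delta$, by (2) if its role is transitive. Once its anchored variables are replaced by their values, it is a formula with parameters from $\Delta^{\mathcal J}$ and at most one free variable. It therefore remains true under $\delta'$.

Thus $\bar p$ has a match in $\mathcal M$, and hence in $\mathcal J$. This completes the proof of Theorem 4.

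## 4 Unravelling over a Base

To apply Theorem 4 to an arbitrary UCQ, we replace the UCQ by forest queries. Rewritings of this kind are customary (Glimm, Horrocks, Lutz, and Sattler 2008). Ours does not name the elements to which anchored variables are mapped, so it also works for an infinite base.

**Definition 6.** For a UCQ $Q$, let $Q^{\mathsf F}$ consist of all forest queries $p$, up to renaming of variables, such that for some $q\in Q$:

- $p$ has at most $3|q|$ variables;
- $p$ uses only $\mathsf{Base}$ and the concept and role names of $q$;
- $q$ has a match in $p^+$.

**Theorem 7.** *If a separated KB $\mathcal K$ has a based model $\mathcal I$ with $\mathcal I\not\models Q^{\mathsf F}$, then $\mathcal K\not\models Q$.*

We obtain the countermodel by unravelling the part of $\mathcal I$ outside the base.

A *walk* is a sequence $d_0\lambda_1d_1\cdots\lambda_md_m$ with $m\ge0$, where the $d_i$ are non-base elements of $\mathcal I$ and each label $\lambda_i$ is a transitive role or the symbol $\star$. We require two conditions:

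- if $\lambda_i$ is a transitive role $R$, then $(d_{i-1},d_i)\in R^{\mathcal I}$;
- if $\lambda_i=\lambda_{i+1}=\star$, then $d_{i+1}\ne d_{i-1}$.

Walks form a forest, in which $w$ is the parent of $w\lambda d$ and the edge between them has label $\lambda$.

The domain of $\mathcal U_0$ consists of the base elements and the walks. Let $\pi$ fix the base elements and send each walk to its last element. Individual names of $\mathcal K$ are interpreted as in $\mathcal I$, and $A^{\mathcal U_0}=\pi^{-1}(A^{\mathcal I})$ for all concept names $A$. For a role name $r$, we put $(u,v)\in r^{\mathcal U_0}$ iff $(\pi(u),\pi(v))\in r^{\mathcal I}$ and one of the following holds:

- **(U1)** $u$ or $v$ is a base element;
- **(U2)** $r$ is not transitive, and $u$ and $v$ are joined by a $\star$-edge;
- **(U3)** $r$ is transitive, and $v=u\,r\,d$ or $u=v\,r^-d$ for some $d$.

Let $\mathcal U=\mathcal U_0^+$. Transitive roles are transitive in $\mathcal I$, so $\pi$ is a homomorphism from $\mathcal U$ to $\mathcal I$. Theorem 7 follows from the next two lemmas.

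**Lemma 8.** *$\mathcal U$ is a model of $\mathcal K$.*

*Proof.* Boolean CIs hold because $\pi$ preserves and reflects concept names. Universal CIs hold because $\pi$ is also a homomorphism. CIs $A\equiv\{a\}$ hold because a base element is its own only preimage. Role inclusions involve only non-transitive roles, for which (U1) and (U2) are symmetric in $u,v$ and do not depend on the role. Hence they hold too.

Let $R$ be transitive, and let $e$ be an $R$-successor of $\pi(u)$. Then $u$ has an $R$-successor in $\pi^{-1}(e)$. If $u$ or $e$ is a base element, any preimage of $e$ will do, and otherwise we take $u\,R\,e$. This gives the existential CIs for $R$.

Now let $R$ be non-transitive. A walk $u$ is joined by a $\star$-edge to exactly one preimage of each non-base element $e$. This is its parent if $u$ ends with $e\star\pi(u)$, and its child $u\star e$ otherwise. So $\pi$ is a bijection from the $R$-successors of $u$ to those of $\pi(u)$, and $u$ satisfies all existential and number restrictions on $R$ that $\pi(u)$ does.

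Finally, if $u$ is a base element, then its $R$-successors in $\mathcal U$ are all preimages of its $R$-successors in $\mathcal I$. Existential and at-least restrictions are thus preserved. If $u$ is in $A$ and $A\sqsubseteq{\le}n\,R.B$ is in $\mathcal K$, then the base axioms put all $R$-successors of $u$ in $B^{\mathcal I}$ into the base. Each has one preimage, so their number is unchanged. ∎

**Lemma 9.** *If $\mathcal U\models Q$, then $\mathcal I\models Q^{\mathsf F}$.*

*Proof.* Let $\delta$ be a match of some $q\in Q$ in $\mathcal U$, and start with $V$ being the image of $\delta$. For each atom $t(x,y)\in q$ with $t$ transitive, fix a nonempty $t$-path in $\mathcal U_0$ from $\delta(x)$ to $\delta(y)$. There are three cases.

- **(a)** One of the endpoints is a base element. Then $(\delta(x),\delta(y))\in t^{\mathcal U_0}$ by (U1).
- **(b)** Both endpoints are walks, but the path visits a base element $b$. Then $(\delta(x),b)$ and $(b,\delta(y))$ are in $t^{\mathcal U_0}$ by (U1). We add $b$ to $V$.
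- **(c)** The path visits only walks. By (U3), each forest edge can be traversed in at most one direction, so the path never turns back. It is therefore the simple path that climbs from $\delta(x)$ to the lowest common ancestor of $\delta(x)$ and $\delta(y)$, and then descends to $\delta(y)$. We add this ancestor to $V$.

In the end, $|V|\le3|q|$. Call two walks in $V$ *adjacent* if one is the nearest proper ancestor of the other within $V$. Adjacency defines a forest. Let $p$ be the CQ with variables from $V$ that has the following atoms over $\mathsf{Base}$ and the names of $q$:

- $A(v)$, if $v\in A^{\mathcal U_0}$;
- $r(u,v)$, if $(u,v)\in r^{\mathcal U_0}$ by (U1) or (U2);
- $t(u,v)$ for transitive $t$, if $u$ and $v$ are adjacent and the forest path from $u$ to $v$ is a $t$-path in $\mathcal U_0$.

The loose variables of $p$ are walks, and binary atoms between them join only adjacent ones. An atom of the third kind determines the labels of all forest edges between its arguments, which excludes any other atom on the same pair. So $p$ is a forest query.

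The map $\delta$ is a match of $q$ in $p^+$. This is immediate for unary atoms, for non-transitive atoms, and in cases (a) and (b). In case (c), the elements of $V$ cut the climbing and the descending part of the path into segments with adjacent endpoints, and each segment contributes a $t$-atom to $p$. Hence $p\in Q^{\mathsf F}$.

Finally, $\pi$ is a match of $p$ in $\mathcal I$, because all atoms of $p$ are true in $\mathcal U$. ∎

Theorems 4 and 7 together accomplish Step 2.

**Corollary 10.** *Let $\mathcal K$ be a separated KB with $k$ concept names, and let $Q$ be a UCQ. Then $\mathcal K\not\models Q$ iff $\mathcal K$ has a based model of height at most $2k$ in which $Q^{\mathsf F}$ has no match.*

*Proof.* The "if" direction is Theorem 7. For the converse, the Löwenheim–Skolem theorem provides a countable countermodel $\mathcal J$. Let $\mathcal N$ be given by Theorem 4. If some $p\in Q^{\mathsf F}$ had a match in $\mathcal N$, then $\bar p$ would have one in $\mathcal J$. Since $\mathcal J=\mathcal J^+$, this match would be a homomorphism from $\bar p^+$ to $\mathcal J$. Some $q\in Q$ has a match in $p^+$, and hence in $\bar p^+$ because $q$ does not mention $\mathsf{Base}$. Composing the two maps would give $\mathcal J\models Q$, a contradiction. ∎

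## 5 Decidability

We return to arbitrary $\mathcal{SHOIQ}$ KBs. Call a transitive role *minimal* if it has no subrole other than itself. A role is *flat* if all its transitive subroles are minimal, and a UCQ is *flat* if all its roles are. Simple roles are flat, and so is every role of a $\mathcal{SOIQ}$ KB.

**Theorem 11.** *Entailment of flat UCQs is decidable for $\mathcal{SHOIQ}$. In particular, entailment of arbitrary UCQs is decidable for $\mathcal{SOIQ}$.*

*More precisely, from a $\mathcal{SHOIQ}$ KB $\mathcal K$ and a flat UCQ $Q$ one can compute, in time $\|\mathcal K\|^{\mathrm{poly}(\|Q\|)}$, an $\mathcal{ALCHOIQ}$ KB $\mathcal K'$ of size polynomial in $\|\mathcal K\|$ and a UCQ $Q'$ such that $\mathcal K\models Q$ iff $\mathcal K'\models Q'$. If $\mathcal K$ is in $\mathcal{SOIQ}$, then $\mathcal K'$ is in $\mathcal{ALCOIQ}$.*

We carry out Steps 1 and 3 in Sections 5.1 and 5.2, and prove the theorem in Section 5.3.

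### 5.1 Separating Transitive Roles

Transitivity that the query cannot observe is removed by propagating universal restrictions in the usual way (see Kazakov and Motik 2008). For a flat query, this leaves only minimal transitive roles, which can then be detached from their superroles. The proof is in the appendix.

**Lemma 12.** *From a $\mathcal{SHOIQ}$ KB $\mathcal K$ and a flat UCQ $Q$ one can compute a separated KB $\mathcal K^\circ$ and a UCQ $Q^\circ$ such that $\mathcal K\models Q$ iff $\mathcal K^\circ\models Q^\circ$. The KB is computed in polynomial time and has no new role inclusions. The UCQ consists of $\|\mathcal K\|^{O(\|Q\|)}$ CQs, each with at most $\|Q\|$ atoms.*

### 5.2 From Bounded Height to Simple Roles

Bounding transitive paths in order to rewrite transitive atoms is a technique also used for finite entailment by Gogacz, Ibáñez-García, and Murlak (2018). Here cliques may be infinite, so we first contract each of them using a functional role.

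**Lemma 13.** *From a separated KB $\mathcal K$, a number $h$, and a UCQ $P$ one can compute an $\mathcal{ALCHOIQ}$ KB $\mathcal K'$ and a UCQ $P'$ such that $\mathcal K'\not\models P'$ iff $\mathcal K$ has a based model of height at most $h$ in which $P$ has no match.*

*Proof.* For each transitive role name $t$, take fresh non-transitive role names $c_t,g_t$ and a fresh concept name $L_t$. Set $c_{t^-}=c_t$, $L_{t^-}=L_t$, and $g_{t^-}=g_t^-$. For a transitive role $R$ and a concept $C$, define

$$\langle R\rangle C\;=\;\exists c_R.\Big((L_R\sqcap\exists c_R^-.C)\ \sqcup\ \bigsqcup_{j=1}^{h}\underbrace{\exists g_R.\cdots\exists g_R.}_{j\text{ times}}\exists c_R^-.C\Big).$$

To obtain $\mathcal K'$, drop the transitivity declarations from $\mathcal K$. For transitive $R$, replace each $\exists R.B$ by $\langle R\rangle B$ and each $\forall R.B$ by $\neg\langle R\rangle\neg B$. Then add the base axioms and, for each transitive $t$, the CI $\top\sqsubseteq\exists c_t.\top\sqcap{\le}1\,c_t.\top$.

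The UCQ $P'$ has CQs of two kinds.

1. All CQs obtained from a member of $P$ by replacing each transitive atom $t(x,y)$ either with
$$c_t(x,z),\ c_t(y,z),\ L_t(z)$$
or, for some $1\le j\le h$, with
$$c_t(x,z_0),\ g_t(z_0,z_1),\ \dots,\ g_t(z_{j-1},z_j),\ c_t(y,z_j).$$
The new variables are fresh for each atom.
2. For each transitive $t$, the directed path consisting of $h+1$ atoms over $g_t$.

Consider an interpretation in which every $c_t$ is a total function. Let $\hat t$ be the set of pairs $(d,e)$ such that either $c_t(d)=c_t(e)$ and this element is in $L_t$, or a $g_t$-path of length between $1$ and $h$ leads from $c_t(d)$ to $c_t(e)$. If each $t$ is interpreted as $\hat t$, then $\langle R\rangle C$ and $\exists R.C$ have the same extension, and $P$ has a match iff some CQ of the first kind does.

Suppose that $\mathcal K'\not\models P'$, and take a countermodel. It has no $g_t$-path of length $h+1$, so $\hat t$ is transitive. Moreover, whenever $(d,e)\in\hat t$ and $(e,d)\notin\hat t$, a nonempty $g_t$-path leads from $c_t(d)$ to $c_t(e)$. So $\hat t$ has height at most $h$. Interpreting each $t$ as $\hat t$ gives the required based model.

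Conversely, let $\mathcal I$ be a based model of height at most $h$ with $\mathcal I\not\models P$. For each $t$, call two elements equivalent if they are equal or are $t$-successors of each other, and choose a representative of each class. Interpret the fresh symbols as follows:

- $c_t$ maps every element to its representative;
- $L_t$ contains the representatives that have a $t$-loop;
- $g_t$ contains the pairs of distinct representatives that belong to $t^{\mathcal I}$.

We have $(d,e)\in t^{\mathcal I}$ iff $(c_t(d),c_t(e))\in t^{\mathcal I}$. The reverse of a $g_t$-edge is never in $t^{\mathcal I}$, so $g_t$-paths have length at most $h$. Hence $\hat t=t^{\mathcal I}$, and the expanded interpretation is a countermodel for $\mathcal K'$ and $P'$. ∎

### 5.3 Wrapping Up

*Proof of Theorem 11.* Compute $\mathcal K^\circ$ and $Q^\circ$ by Lemma 12, and let $k$ be the number of concept names in $\mathcal K^\circ$. Apply Lemma 13 to $\mathcal K^\circ$, $h=2k$, and $P=(Q^\circ)^{\mathsf F}$, and call the result $\mathcal K'$ and $Q'$. By Lemma 12, Corollary 10, and Lemma 13,

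$$\mathcal K\models Q\quad\text{iff}\quad\mathcal K^\circ\models Q^\circ\quad\text{iff}\quad\mathcal K'\models Q'.$$

The last condition is decidable by Theorem 1.

The KB $\mathcal K'$ has size polynomial in $\|\mathcal K\|$, and no step adds role inclusions. For each $q\in Q^\circ$, Definition 6 considers $2^{O(|q|^3)}$ candidates. Each has $O(|q|^3)$ atoms and can be tested in time exponential in $|q|$. Lemma 13 turns each of them into at most $(2k+1)^{O(|q|^3)}$ CQs. This gives the stated running time. ∎

## 6 Conclusions

UCQ entailment in $\mathcal{SOIQ}$ is decidable, with no restriction on the use of transitive roles in the query. Since $\mathcal{ALCOIQ}$ is a fragment of $\mathcal{SOIQ}$, the entailment problems of the two logics are equivalent under exponential-time reductions. For a fixed query, our reduction is polynomial. We do not obtain a complexity bound, because the procedure behind Theorem 1 comes without one. Any upper bound for $\mathcal{ALCOIQ}$ will transfer at the cost of at most one exponential.

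Our theorem does not cover all of $\mathcal{SHOIQ}$, and the method has a definite limit: Theorem 4 fails once a transitive role $t$ has a simple subrole $s$. Consider the CIs $\{a\}\sqsubseteq A$, $A\sqsubseteq\exists s.A$, and $\top\sqsubseteq{\le}1\,s.\top$. They have a model without $t$-loops. In a based model, however, the entire $s$-path starting at $a$ lies in the base, so finite height forces a match of the forest query $\{\mathsf{Base}(x),t(x,x)\}$. We leave open whether decidability persists when the subroles of every transitive role are themselves transitive and form a chain.

## Appendix: Proof of Lemma 12

In this proof, the terms *subrole*, *transitive*, *minimal*, and *simple* refer to the RBox of $\mathcal K$.

**Construction.** The RBox of $\mathcal K^\circ$ keeps the declarations of the minimal transitive role names, and the role inclusions in which no minimal transitive role occurs. So $\mathcal K^\circ$ is separated, and roles that were simple remain so.

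The TBox of $\mathcal K^\circ$ extends that of $\mathcal K$. For each CI $A\sqsubseteq\forall R.B$ of $\mathcal K$, we add:

- $A\sqsubseteq\forall V.B$, for all $V\sqsubseteq^*R$;
- $A\sqsubseteq\forall V.X_{W,B}$, $\ X_{W,B}\sqsubseteq\forall V.X_{W,B}$, and $X_{W,B}\sqsubseteq B$, for all $V\sqsubseteq^*W\sqsubseteq^*R$ with $W$ transitive.

The $X_{W,B}$ are fresh concept names. The UCQ $Q^\circ$ consists of all CQs obtained from members of $Q$ by replacing each atom $r(x,y)$ with an atom $V(x,y)$ such that $V\sqsubseteq^*r$. The size bounds are clear.

**Correctness.** Take a countermodel for $\mathcal K$ and $Q$, and interpret each $X_{W,B}$ as $B\sqcap\forall W.B$. The result is a model of $\mathcal K^\circ$. It has no match of $Q^\circ$, since such a match would also be a match of $Q$.

Conversely, let $\mathcal J$ be a countermodel for $\mathcal K^\circ$ and $Q^\circ$. Define $\mathcal I$ by changing only the roles of $\mathcal J$:

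$$S^\flat=\bigcup_{V\sqsubseteq^*S}V^{\mathcal J},\qquad\qquad S^{\mathcal I}=S^\flat\ \cup\bigcup_{\substack{W\sqsubseteq^*S\\ W\text{ transitive}}}(W^\flat)^+,$$

where $^+$ denotes transitive closure. This definition respects inverses and satisfies all role inclusions of $\mathcal K$. For transitive $t$, we have $t^{\mathcal I}=(t^\flat)^+$, so the declarations hold too.

If $S$ is simple, then so are all its subroles, and the inclusions between them were kept. Hence $S^{\mathcal I}=S^{\mathcal J}$, and number restrictions are preserved. Existential CIs are preserved because $S^{\mathcal J}\subseteq S^{\mathcal I}$ for every $S$. Boolean CIs and CIs with nominals are unaffected.

For a CI $A\sqsubseteq\forall R.B$, let $d$ be in $A$ and $(d,e)\in R^{\mathcal I}$. If $(d,e)\in R^\flat$, then the first group of added CIs puts $e$ in $B$. Otherwise, a $W^\flat$-path leads from $d$ to $e$ for some transitive $W\sqsubseteq^*R$. The second group propagates $X_{W,B}$ along this path, and again $e$ is in $B$. Thus $\mathcal I$ is a model of $\mathcal K$.

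Finally, let $r$ be a role of $Q$. Each transitive $W\sqsubseteq^*r$ is minimal, so $W^\flat=W^{\mathcal J}$, and this relation is already transitive. Therefore $r^{\mathcal I}=r^\flat$. A match of $Q$ in $\mathcal I$ would thus be a match of some member of $Q^\circ$ in $\mathcal J$. It follows that $\mathcal I\not\models Q$. ∎
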